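# A short elementary proof of the Liu–Liao bounds for generalized contour regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Liao proved that generalized contour regression, with exact segment variances, estimates a $d$-dimensional central subspace with mean squared error $O(1/n)$. They also proved that a subsequent piecewise polynomial fit has risk $O((\log n/n)^{2s/(2s+d)})$. We give a short, self-contained proof of both statements, for the same estimator and under the same hypotheses. It consists of a trace comparison, a variance computation, Taylor's formula and a leave-one-out identity. A separate short argument recovers their exponential tail bounds.

## 1. Setting

Let $1\le d<D$ and $n\ge2$. We observe $2n$ independent copies $(X_i,Y_i)$ of
$$Y=f(X)+\xi,\qquad f(x)=g(\Phi^\top x),\qquad X\sim\rho,$$
where $\Phi\in\mathbb R^{D\times d}$ has orthonormal columns. Put $P=\Phi\Phi^\top$ and $Q=I-P$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_\rho$ for the $L^2(\rho)$ norm. The spectral and Frobenius norms are $\|\cdot\|\le\|\cdot\|_F$.

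Let $V_f(x,x')$ be the variance of $f$ along the segment from $x$ to $x'$. As in [LL], it is assumed known. Fix a threshold $\alpha$, let $X'$ be an independent copy of $X$, and put
$$N=\{V_f(X,X')\le\alpha\},\qquad p=\mathbb P(N)>0.$$

We assume the following.

* **(H1)** There is $c_0>0$ such that, for all unit vectors $v\in\operatorname{ran}P$ and $w\in\operatorname{ran}Q$,
$$\operatorname{Var}(w^\top(X-X')\mid N)-\operatorname{Var}(v^\top(X-X')\mid N)\ge c_0.$$
* **(H2)** The law $\rho$ is spherical, and $|X|\le B$ almost surely.
* **(H3)** Let $s\ge1$ and $k=\lceil s\rceil-1$. On the ball $\{|z|\le B\}$, the function $g$ is bounded by $M$ and $L$-Lipschitz. It is also $C^k$ there, and its partial derivatives of order $k$ are $(s-k)$-Hölder with constant $C_g$.
* **(H4)** $\mathbb E[\xi\mid X]=0$ and $\mathbb E[\xi^2\mid X]\le\sigma^2$.

These follow from Assumptions 1–4 of [LL] for every $\alpha\in(0,\alpha_{\rm thresh})$. That paper takes $L=C_g$ and assumes independent noise with $|\xi|\le\sigma$.

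**The estimator.** From the first $n$ observations form
$$\widehat H=\binom n2^{-1}\sum_{i<j\le n}W(X_i,X_j),\qquad W(x,x')=(x-x')(x-x')^\top\mathbf 1\{V_f(x,x')\le\alpha\},$$
and put $H=\mathbb E\widehat H$. Let the columns of $\widehat\Phi$ be orthonormal eigenvectors for the $d$ smallest eigenvalues of $\widehat H$, and put $\widehat P=\widehat\Phi\widehat\Phi^\top$.

Divide $[-B,B]^d$ into $K^d$ equal cubes. The piecewise polynomials of degree at most $k$ on this partition form a space $\mathcal P$ of dimension $bK^d$, where $b=\binom{d+k}{d}$. Choose
$$\bar g\in\operatorname*{arg\,min}_{\psi\in\mathcal P}\sum_{i=n+1}^{2n}\big(Y_i-\psi(\widehat\Phi^\top X_i)\big)^2,\qquad \widehat f(x)=T_M\,\bar g(\widehat\Phi^\top x),$$
where $T_M$ clips a number to $[-M,M]$. Ties in either step may be broken by any measurable rule.

## 2. Known results and what is new

### The theorem of Liu and Liao

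Li, Zha and Chiaromonte [LZC] introduced contour regression and showed that it identifies the central subspace at the population level. The finite-sample theory is due to Liu and Liao [LL], whose arXiv numbering we follow. Their constants are
$$C_4=\frac{B^4}{p^2c_0^2}\big(1152(\log D+D+1)+8192D\big),\qquad C_5=C_4C_g^2B^2.$$
Their Corollary 1 and Theorem 3 state that
$$\mathbb E\|\widehat P-P\|^2\le \frac{C_4}{n},\tag{1}$$
$$\mathbb E\|\widehat f-f\|_\rho^2\le\frac{28C_5}{n}+2C\left(\frac{(\sigma^2+2M^2+6C_5/n)\log n}{n}\right)^{\frac{2s}{2s+d}}.\tag{2}$$
Here $C$ depends only on $d,k,s,C_g,B,M$, and $K$ is chosen, up to rounding, as
$$K=\lceil1/\varepsilon\rceil^{\frac1{2s+d}},\qquad \varepsilon=\frac{\tau\log n}{n},\qquad \tau=\max\Big(\sigma^2+\frac{2C_4}n,\ 2M^2+\frac{4C_4}n\Big).\tag{3}$$

Their proof is the only one I know for this theorem. It establishes a Bernstein inequality for matrix U-statistics, applies the Davis–Kahan and Weyl theorems, and integrates the resulting tail. It then aligns the bases $\widehat\Phi$ and $\Phi$ and studies a regression problem in $\mathbb R^d$ with biased noise. This last step rests on [GKKW, Theorem 11.3], which is proved by empirical process methods.

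Two related results are relevant.

* Klock, Lanteri and Vigogna [KLV] bound the risk of piecewise polynomial regression after an arbitrary estimate of the subspace.
* Mourtada, Vaškevičius and Zhivotovskiy [MVZ], following Forster and Warmuth [FW], remove the logarithm from [GKKW, Theorem 11.3] by a leave-one-out argument. Their theorem concerns the minimum-norm least squares solution, clipped at a level whose square bounds $\mathbb E[Y^2\mid X]$. The estimator above is an arbitrary solution, clipped at $M$. It is non-unique whenever a cube contains fewer than $b$ sample points.

### The result proved here

**Theorem.** Assume (H1)–(H4), and put $A=C_gd^{k/2}(2B\sqrt d)^s/k!$. For all integers $n\ge2$ and $K\ge1$,
$$\mathbb E\|\widehat P-P\|_F^2\le\frac{256B^4}{p\,c_0^2\,n},\tag{4}$$
$$\mathbb E\|\widehat f-f\|_\rho^2\le\frac{512L^2B^6}{p\,c_0^2\,n}+\frac{2A^2}{K^{2s}}+\frac{(2\sigma^2+8M^2)\,bK^d}{n}.\tag{5}$$

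Section 3 contains the whole proof. Section 4 checks that (4) and (5) imply (1) and (2). Section 5, which the Theorem does not need, recovers the tail bounds of [LL].

The contribution is the simpler proof. It replaces the steps of [LL] as follows.

| In [LL] | Here |
|---|---|
| Davis–Kahan and Weyl theorems | One trace comparison |
| Matrix Bernstein inequality and tail integration | Counting overlapping pairs |
| Basis alignment and biased noise | Regression in $\mathbb R^D$, comparing $f$ with $f\circ\widehat P$ |
| Empirical process bound for least squares | One coordinate of the normal equations |

The individual ideas have precedents. The reflection in Step 1 comes from [LZC] and [LL], and the trace comparison is the curvature argument of Vu and Lei [VL]. The variance count goes back to Hoeffding [H48]. Step 3 adapts the argument of [FW] and [MVZ]. We derive its classical leave-one-out identity (compare [CW]) without inverting any matrix, so it covers every least squares solution. Everything we use from these sources is proved below.

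The bounds also improve on those of [LL]. Estimate (4) holds in the Frobenius norm, has $1/p$ in place of $1/p^2$, and has no explicit factor $D$, although $p$ and $c_0$ may depend on $D$. The noise may be unbounded. Taking $K=\lceil n^{1/(2s+d)}\rceil$ in (5) gives the rate $n^{-2s/(2s+d)}$ without a logarithm.

Theorem 4 of [LL] concerns a different algorithm, based on estimated segment variances. It plays no part in (1) or (2), and we do not treat it.

## 3. Proof of the Theorem

### Step 1. The subspace

The reflection $R=P-Q$ is an isometry that preserves $f$ and $\rho$, so $V_f(Rx,Rx')=V_f(x,x')$. Hence $H=RHR$, which says that
$$H=PHP+QHQ.$$
Swapping $X$ and $X'$ shows that $\mathbb E[X-X'\mid N]=0$. Thus $u^\top Hu=p\operatorname{Var}(u^\top(X-X')\mid N)$ for every $u$. Let $a$ be the maximum of $v^\top Hv$ over unit vectors $v\in\operatorname{ran}P$. By (H1),
$$PHP\preceq aP,\qquad QHQ\succeq(a+pc_0)Q.$$

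Put $\Delta=\widehat P-P$. Both $\operatorname{tr}(Q\widehat P)$ and $\operatorname{tr}(P(I-\widehat P))$ equal $d-\operatorname{tr}(P\widehat P)=\frac12\|\Delta\|_F^2$. Since $\widehat P$ and $I-\widehat P$ are positive semidefinite,
$$\operatorname{tr}(H\Delta)=\operatorname{tr}(QHQ\,\widehat P)-\operatorname{tr}\big(PHP\,(I-\widehat P)\big)\ge\tfrac12pc_0\|\Delta\|_F^2.$$

On the other hand, $\operatorname{tr}(\widehat H\Delta)\le0$. Indeed, in an eigenbasis of $\widehat H$ the diagonal entries of $P$ lie in $[0,1]$ and sum to $d$. So $\operatorname{tr}(\widehat HP)$ is at least the sum of the $d$ smallest eigenvalues, which is $\operatorname{tr}(\widehat H\widehat P)$. Subtracting the two inequalities and applying Cauchy–Schwarz gives
$$\|\Delta\|_F\le\frac{2}{pc_0}\|\widehat H-H\|_F.\tag{6}$$

The matrices $W(X_i,X_j)-H$ are centred, with mean squared Frobenius norm at most $\mathbb E\|W\|_F^2\le16B^4p$. Those indexed by disjoint pairs are independent, hence orthogonal in $L^2$. Each pair meets $2n-3$ pairs, itself included. Expanding the square and using Cauchy–Schwarz on the surviving terms,
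$$\mathbb E\|\widehat H-H\|_F^2\le\frac{2n-3}{\binom n2}\,16B^4p\le\frac{64B^4p}{n}.$$
Together with (6), this proves (4).

### Step 2. Approximation

Condition on the first half of the sample. Then
$$\mathcal F=\{x\mapsto\psi(\widehat\Phi^\top x):\psi\in\mathcal P\}$$
is a fixed linear space of functions on $\{|x|\le B\}$, of dimension at most $bK^d$. We find an element of $\mathcal F$ close to $f$.

Let $g_{u_0}$ be the Taylor polynomial of $g$ of degree $k$ at $u_0$. For $|u|,|u_0|\le B$, Taylor's formula gives a point $u_*$ on the segment between them such that
$$|g(u)-g_{u_0}(u)|=\Big|\sum_{|\nu|=k}\big(\partial^\nu g(u_*)-\partial^\nu g(u_0)\big)\frac{(u-u_0)^\nu}{\nu!}\Big|\le\frac{C_gd^{k/2}}{k!}|u-u_0|^s.$$
The inequality uses $\sum_{|\nu|=k}|y^\nu|/\nu!=(\sum_j|y_j|)^k/k!$.

The matrix $U=\Phi^\top\widehat\Phi$ has $\|U\|\le1$, and $f(\widehat Px)=g(U\widehat\Phi^\top x)$. In each cube that meets the ball $\{|z|\le B\}$, pick a point $z_0$ of the intersection and set $\psi(z)=g_{Uz_0}(Uz)$. Set $\psi=0$ on the other cubes. Then $q(x)=\psi(\widehat\Phi^\top x)$ belongs to $\mathcal F$.

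The cubes have diameter $2B\sqrt d/K$, and $f(x)=f(Px)$. So for $|x|\le B$,
$$|q(x)-f(x)|\le|q(x)-f(\widehat Px)|+|f(\widehat Px)-f(Px)|\le AK^{-s}+LB\|\Delta\|_F.\tag{7}$$

### Step 3. Least squares

**Lemma.** Assume (H4) and $|f(X)|\le M$. Let $\mathcal F$ be a linear space of square-integrable functions, of dimension at most $m$. Let $\bar f$ be any measurably chosen least squares fit in $\mathcal F$ to $n$ independent copies of $(X,Y)$. Then for every $q\in\mathcal F$,
$$\mathbb E\|T_M\bar f-f\|_\rho^2\le\|q-f\|_\rho^2+(2\sigma^2+8M^2)\frac m{n+1}.$$

*Proof.* Number the observations $1,\dots,n$, and add an independent one, $(X_0,Y_0)$, with noise $\xi_0$. Write $\mathbf Y=(Y_0,\dots,Y_n)$ and $[\varphi]=(\varphi(X_0),\dots,\varphi(X_n))$. Let $\Pi$ be the orthogonal projection of $\mathbb R^{n+1}$ onto $\{[\varphi]:\varphi\in\mathcal F\}$, and put $h=\Pi_{00}\in[0,1]$.

Let $\mathbf e_0=(1,0,\dots,0)$. The normal equations for $\bar f$ say that $\Pi$ annihilates the vector
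$$\big(0,\,Y_1-\bar f(X_1),\dots,Y_n-\bar f(X_n)\big)=\mathbf Y-[\bar f]-\big(Y_0-\bar f(X_0)\big)\mathbf e_0.$$
Apply $I-\Pi$ to both sides and read off coordinate $0$:
$$(1-h)\big(Y_0-\bar f(X_0)\big)=(\mathbf Y-\Pi\mathbf Y)_0.$$

The $n+1$ observations are exchangeable, and $\Pi$ is defined symmetrically in them. Hence $\mathbb Eh=\mathbb E\operatorname{tr}\Pi/(n+1)\le m/(n+1)$. For the same reason, with $\delta=\bar f(X_0)-f(X_0)$,
$$\mathbb E\big[(1-h)^2(\xi_0-\delta)^2\big]=\frac{\mathbb E|\mathbf Y-\Pi\mathbf Y|^2}{n+1}\le\frac{\mathbb E|\mathbf Y-[q]|^2}{n+1}=\|q-f\|_\rho^2+\mathbb E\xi_0^2.$$

Given $X_0$ and the other $n$ observations, $h$ and $\delta$ are fixed and $\xi_0$ is centred. The cross term on the left therefore vanishes. Since $1-(1-h)^2\le2h$, we obtain
$$\mathbb E\big[(1-h)^2\delta^2\big]\le\|q-f\|_\rho^2+2\sigma^2\,\mathbb Eh.$$

Finally, a minimum is at most any weighted average, so
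$$\big(T_M\bar f(X_0)-f(X_0)\big)^2\le\min(\delta^2,4M^2)\le(1-h)^2\delta^2+8M^2h.$$
Taking expectations proves the Lemma. ∎

Apply the Lemma to the second half of the sample, conditionally on the first, with $\mathcal F$ and $q$ from Step 2. By (7),
$$\mathbb E\|\widehat f-f\|_\rho^2\le2L^2B^2\,\mathbb E\|\Delta\|_F^2+\frac{2A^2}{K^{2s}}+\frac{(2\sigma^2+8M^2)\,bK^d}{n}.$$
Inserting (4) gives (5), and the Theorem is proved. ∎

## 4. Recovering the exact statements of Liu and Liao

Since $p\le1$ and $C_4\ge9344DB^4/(p^2c_0^2)$, estimate (4) implies (1).

For the same reason, the first term of (5) is at most $C_5/n$ whenever $L\le3\sqrt d\,C_g$. This covers the value $L=C_g$ used in [LL].

It also covers the Lipschitz constant that follows directly from their definition of smoothness on $\mathbb R^d$, which bounds the derivatives of order less than $k$ by $C_g$. For $k=0$ that constant is $C_g$, and for $k\ge2$ it is at most $\sqrt d\,C_g$. For $k=1$, the mean value theorem gives $|\partial_jg(z)|\le|g(z+e_j)-g(z)|+C_g\le3C_g$.

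Now take $K$ from (3), rounded either way. Put $\theta=2s/(2s+d)$ and $\kappa=\varepsilon^{-1/(2s+d)}$.

* If $\varepsilon>1$, clipping alone bounds the risk by $4M^2\le4M^2\varepsilon^\theta$.
* If $\varepsilon\le1$, then $\kappa/2\le K\le4\kappa$. Also $(2\sigma^2+8M^2)/n\le6\tau/n\le9\varepsilon$, because $n\ge2$. The last two terms of (5) therefore sum to at most $(2\cdot4^sA^2+9\cdot4^db)\,\varepsilon^\theta$.

Finally,
$$\tau\le\max\big(1,(C_gB)^{-2}\big)\,\big(\sigma^2+2M^2+6C_5/n\big).$$
This proves (2), with $C$ depending only on $d,k,s,C_g,B,M$.

## 5. The tail bounds

Theorems 1 and 2 of [LL], from which they derive (1), state that
$$\mathbb P(\|\widehat H-H\|\ge t)\le D\exp\Big(-\frac{3nt^2}{32B^2(12B^2+t)}\Big)\qquad(t>0),$$
$$\mathbb P(\|\widehat P-P\|\ge t)\le D\exp\Big(-\frac{p^2c_0^2nt^2}{32B^2(36B^2+pc_0t)}\Big)\qquad(0<t<2).$$
Both follow from the next proposition, because $D\ge2$, $120<32\cdot12/3$ and $480<32\cdot36$.

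**Proposition.** Under (H2), for all $t>0$,
$$\mathbb P(\|\widehat H-H\|_F\ge t)\le2\exp\Big(-\frac{nt^2}{120B^4}\Big).$$
If (H1) also holds, then
$$\mathbb P(\|\widehat P-P\|_F\ge t)\le2\exp\Big(-\frac{p^2c_0^2nt^2}{480B^4}\Big).$$

The proof combines the hyperbolic cosine method for vector sums (see Pinelis [P]) with Hoeffding's averaging over permutations [H63].

*Proof.* Let $Z$ be a centred random vector in a Euclidean space with $|Z|\le r$, and let $y$ be a fixed vector. Then
$$|y+Z|^2\le|y|^2+r^2+2\langle y,Z\rangle.$$
The right side lies in $[(|y|-r)^2,(|y|+r)^2]$, and its mean is the midpoint of this interval. For $\lambda>0$, the function $u\mapsto\cosh(\lambda\sqrt u)$ is increasing and convex on $[0,\infty)$, since its power series has nonnegative coefficients. Bounding it by its chord gives
$$\mathbb E\cosh(\lambda|y+Z|)\le\frac{\cosh(\lambda(|y|-r))+\cosh(\lambda(|y|+r))}2=\cosh(\lambda|y|)\cosh(\lambda r).$$
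By induction, a sum $S$ of $\ell$ independent such vectors satisfies
$$\mathbb E\cosh(\lambda|S|)\le\cosh(\lambda r)^\ell\le e^{\ell\lambda^2r^2/2}.\tag{8}$$

We apply this to $Z=W(X,X')-H$, with the Frobenius norm. Both $W$ and $H$ are positive semidefinite, so $\operatorname{tr}(WH)\ge0$. Moreover $\|H\|_F\le\operatorname{tr}H\le\mathbb E|X-X'|^2\le2B^2$. We may therefore take $r^2=16B^4+4B^4=20B^4$.

Let $\ell=\lfloor n/2\rfloor\ge n/3$. The matrix $\ell(\widehat H-H)$ is the average, over all permutations $\pi$ of $\{1,\dots,n\}$, of
$$\sum_{j=1}^{\ell}\big(W(X_{\pi(2j-1)},X_{\pi(2j)})-H\big).$$
Each of these sums has independent terms and so satisfies (8). By convexity, their average satisfies (8) too. Markov's inequality with $\lambda=t/r^2$ now gives
$$\mathbb P(\|\widehat H-H\|_F\ge t)\le2e^{-\lambda\ell t+\ell\lambda^2r^2/2}=2e^{-\ell t^2/(2r^2)}\le2e^{-nt^2/(120B^4)}.$$
The second bound follows from (6). ∎
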